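\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\RV{{\bf R}^N_{<}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\E{{\mathbb E}}
\def\HN{{\cal H}(N)}
\def\UN{{\bf U}(N)}
\def\cN{{\cal N}_N}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cZ{{\cal Z}}
\def\mm{{\mathfrak m}}
\def\dg{\dagger}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
{\bf\Large Noncolliding Brownian motions and\\
the classification of their Gaussian matrix models}
\vskip 3mm
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
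{\bf Abstract.}
We study $N$ Brownian particles conditioned to avoid each other up to a
time $T$. For particles starting at the origin, Katori and Tanemura
realized this system as the eigenvalue process of a Hermitian matrix made
of Brownian motions and Brownian bridges. We determine all continuous
Gaussian processes of $N\times N$ Hermitian matrices with this eigenvalue
process, assuming no independence, invariance or Markov property. Up to
nonrandom changes of basis there is exactly one if $N$ is even, there are
exactly two if $N\ge5$ is odd, and exactly three if $N=3$. With a suitable
random initial matrix, each model realizes the system from an arbitrary
initial configuration. A Gaussian model exists only if all particles start
from one point. The main step is to classify the Gaussian Hermitian
matrices having the eigenvalue distribution of the GOE. As a corollary we
find all subspaces for which a unitary integral formula of Mehta and Pandey
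holds.

\section{Introduction}

Dyson \cite{Dys62} showed that the eigenvalues of a Brownian motion in the
space of $N\times N$ Hermitian matrices form a diffusion process $\Y(t)$.
This process is also the Brownian motion conditioned to stay forever in the
Weyl chamber
\[
\RV=\{\x\in\R^N: x_1<x_2<\dots<x_N\},
\]
the conditioning being the Doob transform by
$h_N(\x)=\prod_{i<j}(x_j-x_i)$. Results of the same kind for other matrix
spaces are due to Bru \cite{Bru89}, Grabiner \cite{Gra99}, and K\"onig and
O'Connell \cite{KO01}.

If the condition is imposed only up to a time $T$, one obtains a temporally
inhomogeneous diffusion $\X(t)$ \cite{KT02,KT03a}. Katori and Tanemura
\cite[Theorem 2.2]{KT03} proved that, for $\X(0)={\bf 0}$, it is the
eigenvalue process of a Hermitian matrix whose real part is a Brownian
motion and whose imaginary part is a Brownian bridge. At each fixed time
this matrix belongs to the ensemble of Pandey and Mehta \cite{PM83,MP83},
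which interpolates between the Gaussian unitary and orthogonal ensembles
(GUE and GOE). In \cite{KT04} the construction was carried over to chiral
and other symmetry classes. For noncolliding bridges with arbitrary
prescribed end points, Kosmakov \cite{Kos25} recently gave a matrix ensemble
for the distribution at a fixed time. Each of these works exhibits a model
for a given particle system.

The problem treated here is to find \emph{all} Gaussian models of $\X(t)$.
We know of no earlier classification of this kind, for $\X(t)$ or for
$\Y(t)$. The answer depends on the parity of $N$ (Theorem \ref{thm:main}).
For even $N$ the model of \cite{KT03} is the only one. For odd $N$ there is
a second model, with symplectic instead of orthogonal symmetry, and for
$N=3$ there is a third. The same theorem removes the restriction
$\X(0)={\bf 0}$: every model works from every initial configuration if its
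initial matrix is drawn from an explicit distribution. This existence
statement is the easy part, and its proof adapts the change of measure used
in \cite{KT03}. We also show that no Gaussian process can replace this
mixture unless the particles start together.

The classification has two steps. First we show that a Gaussian model is a
Hermitian Brownian bridge to an independent Gaussian end point with GOE
eigenvalues. Then we classify these end points (Theorem \ref{thm:static}).
The two nonstandard end points are not claimed as new matrices. One is a
bordered matrix with doubly degenerate corner, of the kind used by Forrester
and Rains \cite{FR05} (see also \cite{For24}). The other is, up to a phase,
the $3\times3$ tridiagonal model of Dumitriu and Edelman \cite{DE02}. The
new assertion is that the list is complete. To prove it we pass to the
orthogonal complement of the support. This is a linear space of matrices
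with symmetric spectra, which we analyze near an element of rank two.

The classification also tells us exactly which Gaussian integrals over a
unitary orbit, of the type computed by Mehta and Pandey, give the
noncollision probability (Corollary \ref{cor:MP}). Throughout the paper the
size of the matrices equals the number of particles. Larger matrices with
multiple eigenvalues are not considered.

\section{Preliminaries and Statement of Results}

We fix $N\ge2$ and $T>0$, and put $d=N(N-1)/2$, $d'=N(N+1)/2$,
\[
C_1(N)=(2\pi)^{N/2}\prod_{j=1}^N\Gamma(j),\qquad
C_2(N)=2^{N/2}\prod_{j=1}^N\Gamma(j/2).
\]

\subsection{Noncolliding Brownian motions}

By \cite{KM59}, Brownian motion killed at the boundary of $\RV$ has
transition density and survival probability
\[
f_N(t,\y|\x)=\det_{1\le i,j\le N}
\Big[\frac{e^{-(x_i-y_j)^2/2t}}{\sqrt{2\pi t}}\Big],\qquad
\cN(t,\x)=\int_{\RV}f_N(t,\y|\x)\,d\y .
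\]
The transition densities of $\Y$ and of $\X$ from $(s,\x)$ to $(t,\y)$ are,
respectively,
\begin{equation}\label{eq:trans}
f_N(t-s,\y|\x)\frac{h_N(\y)}{h_N(\x)}
\qquad\mbox{and}\qquad
f_N(t-s,\y|\x)\frac{\cN(T-t,\y)}{\cN(T-s,\x)} .
\end{equation}
We write $\X^{\x}(t)$, $t\in[0,T]$, for the second process started at
$\x\in\RV$. For $\x$ on the boundary of $\RV$ it is defined as the weak limit
from the interior. The existence of this limit will follow from our proof.
For $\x={\bf 0}$ it is the process of \cite{KT03a,KT03}.

\subsection{Hermitian matrix-valued processes}

Let $\HN$ be the real Euclidean space of $N\times N$ Hermitian matrices,
with $\langle A,B\rangle=\Tr AB$ and norm $|\cdot|$. The vector of
increasingly ordered eigenvalues of $H$ is $\lambda(H)$. We put
$\Lambda_\x=\diag(x_1,\dots,x_N)$, and $dU$ is the Haar probability measure
on $\UN$. For a real subspace $V\subset\HN$, let $P_V$ be the orthogonal
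projection onto $V$ and $G_V$ a standard Gaussian vector of $V$.

Let $\Xi^{\rm GUE}(t)$ be the standard Brownian motion in $\HN$ started at
$0$. By Dyson's theorem, $\lambda(H+\Xi^{\rm GUE}(t))$ is the process $\Y$
started at $\lambda(H)$. For a subspace $V$ with $W=V^\perp$ we define
\[
\Xi_V(t)=\Xi^{\rm GUE}(t)-\frac tT P_W\,\Xi^{\rm GUE}(T),\qquad t\in[0,T].
\]
This is a Brownian motion in $V$ plus an independent Brownian bridge in $W$.

For a unitary or antiunitary operator $J$, let $\cA(J)$ be the space of
Hermitian operators $A$ with $AJ=-JA$. An antiunitary $J$ with $J^2=-1$ is
called a \emph{quaternionic structure}. It acts on a space of even dimension
$2n$, and $i\cA(J)$ is the compact simple Lie algebra $\mathfrak{sp}(n)$, of
dimension $n(2n+1)$. We need three subspaces $V_k$ and their complements
$W_k=V_k^\perp$.

\vskip 2mm\noindent
(1) {\bf Orthogonal type} (all $N$).
$V_1$ is the space of real symmetric matrices and $W_1$ that of purely
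imaginary Hermitian matrices. The process $\Xi_{V_1}$ is the one in
\cite{KT03}. The matrix $G_{V_1}$ is in the GOE, and $\lambda(G_{V_1})$ has
the density \cite{Meh}
\begin{equation}\label{eq:GOE}
C_2(N)^{-1}e^{-|\y|^2/2}h_N(\y),\qquad \y\in\RV .
\end{equation}

\noindent
(2) {\bf Bordered symplectic type} ($N=2n+1$).
With a quaternionic structure $J$ on $\C^{2n}$,
\[
V_2=\left\{\begin{pmatrix}A&w\\ w^\dg&r\end{pmatrix}:
A\in{\cal H}(2n),\ AJ=JA,\ w\in\C^{2n},\ r\in\R\right\},
\quad W_2=\cA(J)\oplus0 .
\]

\noindent
(3) {\bf Tridiagonal type} ($N=3$).
$V_3=\{H\in{\cal H}(3): H_{12}\in\R,\ H_{13}=0\}$.
\vskip 2mm

The index $k$ always ranges over the types defined for the given $N$.

A process $\Xi$ in $\HN$ is \emph{Gaussian} if the real and imaginary parts
of its entries at all times are jointly Gaussian. Any mean and any
covariance, possibly degenerate, are allowed. Two processes $\Xi$, $\Xi'$ are
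\emph{equivalent} if there are nonrandom $U(t)\in\UN$ such that
$U(t)\Xi(t)U(t)^\dg$ has the same finite-dimensional distributions as
$\Xi'(t)$. Eigenvalues cannot distinguish equivalent processes.

We shall use the Harish-Chandra formula \cite{HC57} in the form given in
\cite[Corollary 2.3]{KT03}.

\begin{prop}\label{prop:HC}
For $t>0$, $\x\in\RV$ and $A\in\HN$ with $\y=\lambda(A)\in\RV$,
\[
\int_{\UN}e^{-|U\Lambda_\x U^\dg-A|^2/2t}\,dU
=\frac{C_1(N)\,t^{N^2/2}}{h_N(\x)h_N(\y)}\,f_N(t,\y|\x).
\]
\end{prop}

\subsection{Results}

Our main theorem is the following. Theorem 2.2 of \cite{KT03} is the case
$k=1$, $\x={\bf 0}$ of part (i).

\begin{thm}\label{thm:main}
Let $x_1\le x_2\le\dots\le x_N$.

\noindent{\rm (i)} Let $V=V_k$ and $W=W_k$. Let $H_0=U\Lambda_\x U^\dg$, where
$U$ is independent of $\Xi_V$ and has distribution proportional to
$\exp\{-|P_W(U\Lambda_\x U^\dg)|^2/2T\}\,dU$. Then the eigenvalue process of
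\[
\Xi_V^\x(t)=H_0-\frac tTP_WH_0+\Xi_V(t),\qquad t\in[0,T],
\]
has the law of $\X^\x$.

\noindent{\rm (ii)} Let $\Xi(t)$, $t\in[0,T]$, be a continuous Gaussian
process in $\HN$. Its eigenvalue process has the law of $\X^\x$ if and only
if $\x=(c,\dots,c)$ for some $c\in\R$ and $\Xi-cI$ is equivalent to one of
the processes $\Xi_{V_k}$. These processes are pairwise inequivalent.
\end{thm}

The proof rests on a classification at a single time.

\begin{thm}\label{thm:static}
A Gaussian random matrix in $\HN$ has the eigenvalue density
\eqref{eq:GOE} if and only if it has the law of $UG_{V_k}U^\dg$ for some $k$
and some nonrandom $U\in\UN$. The index $k$ is unique. In particular, for
even $N$ the GOE is determined among Gaussian Hermitian matrices, up to a
change of basis, by its eigenvalue distribution.
\end{thm}

For $W=W_1$ the next formula is the integral of Mehta and Pandey
\cite{MP83,PM83}, with their Pfaffian written as $\cN$ (cf.\ \cite{KT02}).

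\begin{cor}\label{cor:MP}
Let $W$ be a real subspace of $\HN$ and $t>0$. The formula
\begin{equation}\label{eq:MP}
\int_{\UN}e^{-|P_W(U\Lambda_\x U^\dg)|^2/2t}\,dU
=\frac{C_1(N)}{C_2(N)}\,t^{d/2}\,\frac{\cN(t,\x)}{h_N(\x)}
\end{equation}
holds for all $\x\in\RV$ if and only if $W$ is unitarily conjugate to one of
the $W_k$.
\end{cor}

\noindent{\bf Remark 1.}
Lemma \ref{lem:rigid} below, with $r(s,t)=\min(s,t)$, gives the converse of
Dyson's theorem: every continuous Gaussian process in $\HN$ whose eigenvalue
process is $\Y$, started at ${\bf 0}$, is equivalent to $\Xi^{\rm GUE}$.

\vskip 2mm
\noindent{\bf Remark 2.}
For $N=2n+1$, the upper left $2n\times2n$ corner of $\Xi_{V_2}$ performs the
transition from the unitary to the symplectic ensemble considered in
\cite{KT04}. By Cauchy's interlacing theorem its eigenvalues interlace with
$\X^{\bf 0}(t)=\lambda(\Xi_{V_2}(t))$ at all times. At time $T$ they are
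double, so they equal $X_2(T),X_4(T),\dots,X_{2n}(T)$. Thus the second model
extends the GOE--GSE decimation identity \cite{FR01} to a coupling of paths.

\section{Proofs}

We call a subspace $V$ \emph{admissible} if $\lambda(G_V)$ has the density
\eqref{eq:GOE}. Since $|G_V|^2=|\lambda(G_V)|^2$, this forces $\dim V=d'$.

Let $G$ be a Gaussian vector whose covariance has eigenvalues $\kappa_j$ and
whose mean has coordinates $m_j$ in an orthonormal eigenbasis. Then for
$\gamma\ge0$
\begin{equation}\label{eq:Lap}
\big(\E e^{-\gamma|G|^2/2}\big)^2
=\prod_j\frac1{1+\gamma\kappa_j}
\exp\Big\{-\frac{\gamma m_j^2}{1+\gamma\kappa_j}\Big\}.
\end{equation}
The logarithmic derivative is the rational function
$-\sum_j\{\kappa_j(1+\gamma\kappa_j)^{-1}+m_j^2(1+\gamma\kappa_j)^{-2}\}$.
Uniqueness of partial fractions gives the following fact.

\begin{itemize}
\item[(L)] If $G$, $G'$ are Gaussian vectors in $\HN$, $G'$ is centered, and
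$|G|$, $|G'|$ have the same law, then $G$ is centered and the two
covariances have the same eigenvalues with multiplicities.
\end{itemize}

The transpose of a real-linear map $O$ between Euclidean spaces is denoted
by $O^*$.

\subsection{Proof of Theorem \ref{thm:main}}

Here we use Theorem \ref{thm:static}, whose proof in Section \ref{sec:static}
does not depend on the present subsection.

\begin{lem}\label{lem:MP}
If $V$ is admissible, then \eqref{eq:MP} holds for $W=V^\perp$.
\end{lem}

\begin{proof}
By \eqref{eq:GOE} and $|A|=|\lambda(A)|$, the image under $\lambda$ of the
Lebesgue measure of $V$ is $(2\pi)^{d'/2}C_2(N)^{-1}h_N(\y)d\y$. Integrate
Proposition \ref{prop:HC} over $A\in V$. The left side becomes
$(2\pi t)^{d'/2}$ times the integral in \eqref{eq:MP}. The right side becomes
$(2\pi)^{d'/2}t^{N^2/2}C_1(N)\cN(t,\x)/(C_2(N)h_N(\x))$, and $N^2-d'=d$.
\end{proof}

\noindent{\it Proof of} (i).
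Put $\psi(t,H)=t^{-d/2}e^{-|P_WH|^2/2t}$, and let $\bar\psi(t,\x)$ be the
Haar average of $\psi(t,U\Lambda_\x U^\dg)$. First let $\x\in\RV$. Let $H(t)$
be a Brownian motion in $\HN$ started from $U\Lambda_\x U^\dg$, with $U$ Haar
distributed. The $W$-component of $\Xi_V^\x$ is a Brownian bridge from
$P_WH_0$ to $0$. Hence, on $[0,t]$ with $t<T$, the law of $\Xi_V^\x$ has
density
\[
\frac{\psi(T,H(0))}{\bar\psi(T,\x)}\cdot
\frac{\psi(T-t,H(t))}{\psi(T,H(0))}
=\frac{\psi(T-t,H(t))}{\bar\psi(T,\x)}
\]
with respect to the law of $H$. The latter law is invariant under unitary
conjugation, and $\Y=\lambda(H)$ is Dyson's process. Averaging over
conjugations and using Lemma \ref{lem:MP}, we find that the law of
$\lambda(\Xi_V^\x)$ on $[0,t]$ has density
\[
\frac{\bar\psi(T-t,\Y(t))}{\bar\psi(T,\x)}
=\frac{\cN(T-t,\Y(t))}{\cN(T,\x)}\,\frac{h_N(\x)}{h_N(\Y(t))}
\]
with respect to that of $\Y$. By \eqref{eq:trans} it is the law of $\X^\x$.
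Continuity of paths extends this to $[0,T]$. Finally, the law of $H_0$, and
hence that of $\lambda(\Xi_V^\x)$, is weakly continuous in $\x$ on the closed
chamber. So the limit defining $\X^\x$ on the boundary exists, and (i) holds
there too. \qed

\vskip 3mm
For (ii) we first treat processes with scalar covariance.

\begin{lem}\label{lem:rigid}
Let $Z$ and $\Theta$ be continuous Gaussian processes in $\HN$ on an
interval. Assume that $Z$ is centered and that
$\E\langle A,Z(s)\rangle\langle B,Z(t)\rangle=r(s,t)\langle A,B\rangle$ with
$r(s,t)>0$ for all $s,t$. If $\lambda(\Theta)$ and $\lambda(Z)$ have the same
law, then $\Theta$ is equivalent to $Z$.
\end{lem}

\begin{proof}
After scaling we may assume $r(t,t)=1$. By (L), each $\Theta(t)$ is a
standard Gaussian vector. Define the operator $K_{st}$ on $\HN$ by
$\langle A,K_{st}B\rangle=\E\langle A,\Theta(s)\rangle\langle B,\Theta(t)\rangle$.
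We compare four spectral statistics of $\Theta$ with those of $Z$.

First,
\[
\E e^{-\gamma(|\Theta(s)|^2+|\Theta(t)|^2)/2}
=\det\big((1+\gamma)^2-\gamma^2K_{st}K_{st}^*\big)^{-1/2}.
\]
Hence $K_{st}=r(s,t)O_{st}$ with $O_{st}$ orthogonal. Secondly,
$\E\Tr\Theta(s)\Tr\Theta(t)=r(s,t)\langle I,O_{st}I\rangle$, which gives
$O_{st}I=I$.

Thirdly, let $\tau(A,B,C)=\langle (AB+BA)/2,C\rangle$ be the symmetric tensor
of the cubic form $\Tr H^3$. Its Wick polynomial is
$F(H)=\Tr H^3-\frac12\Delta\Tr H^3=\Tr H^3-3N\Tr H$, a function of the
eigenvalues. Wick's formula gives
\[
\E F(\Theta(s))F(\Theta(t))
=6\,r(s,t)^3\langle\tau,O_{st}^{\otimes3}\tau\rangle .
\]
Thus $\langle\tau,O_{st}^{\otimes3}\tau\rangle=|\tau|^2$, so $O_{st}$
preserves $\tau$ and therefore the product $(AB+BA)/2$. The automorphisms of
this product are the maps $H\mapsto UHU^\dg$ and $H\mapsto U\bar HU^\dg$ with
$U\in\UN$ \cite{Kad51}. The covariance of a continuous Gaussian process is
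continuous, and $O_{tt}=1$. So $O_{st}$ lies in the identity component of the
automorphism group, that is, it is a unitary conjugation.

Lastly, the joint cumulant of $|\Theta(t_0)|^2$, $|\Theta(s)|^2$,
$|\Theta(t)|^2$ is $8\Tr(K_{t_0s}K_{st}K_{tt_0})$. Hence the orthogonal map
$O_{t_0s}O_{st}O_{tt_0}$ has trace $N^2$ and is the identity. For fixed $t_0$
this says that $O_{t_0t}\Theta(t)$ has the covariance of $Z(t)$.
\end{proof}

\noindent{\it Proof of} (ii).
Sufficiency is a case of (i). The support of $\Xi_{V_k}(T)$ is $V_k$, so
inequivalence follows from Theorem \ref{thm:static}. Suppose now that
$\lambda(\Xi)$ has the law of $\X^\x$.

\vskip 2mm\noindent{\it Step 1: the initial configuration.}
By (i), $|\Xi(T)|$ has the law of $|P_{V_1}H_0+\sqrt T G_{V_1}|$, with $H_0$
as in (i) for $k=1$. Put $\eta=|P_{V_1}H_0|^2$, which is bounded, and
$\rho=(1+\gamma T)^{-1}$. Then
\[
\big(\E e^{-\gamma|\Xi(T)|^2/2}\big)^2=\rho^{d'}\chi(\rho)^2,
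\qquad \chi(\rho)=\E e^{(\rho-1)\eta/2T}.
\]
The right side is holomorphic in $\gamma\ne-1/T$, whereas \eqref{eq:Lap} is
singular at $-1/\kappa_j$ for each $\kappa_j>0$. So the covariance of $\Xi(T)$
has no eigenvalues other than $0$ and $T$. Now \eqref{eq:Lap} gives
$\chi(\rho)^2=a_0\rho^le^{a_1\rho+a_2/\rho}$, with constants $a_j$ and an
integer $l$. Since $\chi$ is entire and $\chi(0)\neq0$, we have $l=a_2=0$.
Therefore $\eta$ is almost surely constant.

The law of $H_0$ has full support in the unitary orbit of $\Lambda_\x$, and
$\eta=|\x|^2$ at $\Lambda_\x$. Hence every matrix of the orbit is real, which
forces $\x=(c,\dots,c)$. Subtracting $cI$, we assume from now on that
$\x={\bf 0}$. Then $\lambda(\Xi)$ and $\lambda(\Xi_{V_1})$ have the same law.

\vskip 2mm\noindent{\it Step 2: the bridge.}
By (L), $\Xi(t)$ is centered, and its covariance has the eigenvalues $t$ and
$t(T-t)/T$ with multiplicities $d'$ and $d$. In particular $\Xi(T)$ has the
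law of $\sqrt TG_V$ for some subspace $V$, and $V$ is admissible. Gaussian
regression gives
\[
\Xi(t)=\Theta(t)+L_t\,\Xi(T),
\]
where $\Theta$ is a continuous Gaussian process independent of $\Xi(T)$. The
linear maps $L_t:V\to\HN$ are nonrandom and continuous in $t$, and $L_T$ is
the inclusion. For bounded continuous $F$,
\[
\lim_{\gamma\to\infty}
\frac{\E\big[F(\lambda(\Xi(t_1)),\dots,\lambda(\Xi(t_l)))\,
e^{-\gamma|\Xi(T)|^2}\big]}{\E e^{-\gamma|\Xi(T)|^2}}
=\E F(\lambda(\Theta(t_1)),\dots,\lambda(\Theta(t_l))).
\]
The left side depends only on the law of $\lambda(\Xi)$. For $\Xi_{V_1}$ the
corresponding process $\Theta$ is the standard Brownian bridge in $\HN$, with
$r(s,t)=\min(s,t)-st/T$. By Lemma \ref{lem:rigid} there are nonrandom unitary
conjugations $\alpha_t$, $0<t<T$, such that $\alpha_t\Theta(t)$ has the
finite-dimensional distributions of this bridge.

\vskip 2mm\noindent{\it Step 3: the end point.}
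The covariance of $\alpha_t\Xi(t)$ is
$r(t,t)+T(\alpha_tL_t)(\alpha_tL_t)^*$. Its known eigenvalues show that
$\alpha_tL_t=(t/T)\iota_t$ for an isometric embedding $\iota_t:V\to\HN$.
Consequently, for $0<s,t<T$,
\[
\frac12{\rm Cov}\big(|\Xi(s)|^2,|\Xi(t)|^2\big)
=N^2r(s,t)^2+2r(s,t)\frac{st}T\Tr(\iota_t^*\iota_s)
+\Big(\frac{st}T\Big)^2d' .
\]
Comparison with $\Xi_{V_1}$ gives $\Tr(\iota_t^*\iota_s)=d'$. Thus
$\iota_t=\iota$ does not depend on $t$.

By compactness $\alpha_t$ has a limit point $\alpha_T$ as $t\uparrow T$.
Continuity of $L_t$ gives $\alpha_T|_V=\iota$. With $\alpha_0=1$ we obtain
\[
\alpha_t\Xi(t)=\alpha_t\Theta(t)+\frac tT\,\alpha_T\Xi(T),\qquad t\in[0,T].
\]
The right side has the finite-dimensional distributions of
$\Xi_{\alpha_TV}$. By Theorem \ref{thm:static}, the admissible space
$\alpha_TV$ is unitarily conjugate to some $V_k$. \qed

\subsection{Proof of Theorem \ref{thm:static}}\label{sec:static}

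By (L), a Gaussian matrix with eigenvalue density \eqref{eq:GOE} has the law
of $G_V$ for some subspace $V$. So we have to classify admissible subspaces.

\begin{lem}\label{lem:dual}
For subspaces $V,V'$ of $\HN$ the following are equivalent.

\noindent{\rm (a)} $\lambda(G_V)$ and $\lambda(G_{V'})$ have the same law.

\noindent{\rm (b)} For every $H\in\HN$, $|P_V(UHU^\dg)|$ and
$|P_{V'}(UHU^\dg)|$ have the same law under $dU$.

\noindent{\rm (c)} $\lambda(G_{V^\perp})$ and $\lambda(G_{V'^\perp})$ have the
same law.
\end{lem}

\begin{proof}
Let $U$ be Haar distributed and independent of $G_V$. The laws of
$\lambda(G_V)$ and of $U^\dg G_VU$ determine each other, and
\begin{equation}\label{eq:Fourier}
\E e^{i\langle H,U^\dg G_VU\rangle}=\int_{\UN}e^{-|P_V(UHU^\dg)|^2/2}\,dU .
\end{equation}
Scaling $H$ turns the right side into a Laplace transform. This proves that
(a) and (b) are equivalent. Since
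$|P_VH|^2+|P_{V^\perp}H|^2=|H|^2$, condition (b) is unchanged on passing to
complements.
\end{proof}

Let $N=2n+1$. Both $G_{W_1}$ and $G_{W_2}$ have spectra of the form
$\{0,\pm s_1,\dots,\pm s_n\}$. By Weyl's integration formula, the radial part
of Lebesgue measure on a compact Lie algebra has density proportional to the
product of the squared positive roots. The roots of $\mathfrak{so}(2n+1)$ and
$\mathfrak{sp}(n)$ differ only by constant factors. So in both cases the
$s_j$ have density proportional to
\[
\prod_js_j^2e^{-s_j^2}\prod_{i<j}(s_i^2-s_j^2)^2 .
\]
For $N=3$, the spaces $W_1$ and $W_3$ are three-dimensional, and each of their
elements $A$ has spectrum $\{0,\pm|A|/\sqrt2\}$. By Lemma \ref{lem:dual},
$V_2$ and $V_3$ are admissible. The matrices $\E G_{W_k}^2$ for $k=1,2,3$ are
\[
\tfrac{N-1}2I,\qquad \tfrac N2(I_{N-1}\oplus0),\qquad
\diag(\tfrac32,\tfrac12,1),
\]
so no two of the spaces are conjugate.

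From now on $V$ is any admissible subspace and $W=V^\perp$. Then $\dim W=d$.
Comparing supports in Lemma \ref{lem:dual}(c), we see that

\begin{itemize}
\item[(S)] the spectra of the elements of $W$, counted with multiplicities,
are exactly the spectra symmetric about $0$.
\end{itemize}

This settles $N=2$. Let $N\ge3$ and put $m=N-2$.

Let $\cO$ be the unitary orbit of the matrices $e=uu^\dg-vv^\dg$ with $u,v$
orthonormal. Suppose that $e\in W\cap\cO$, and put $E=\{u,v\}^\perp\cong\C^m$.
For $A\in W$ we have $\Tr(e+\tau A)^3=0$ for all real $\tau$, so
$\Tr e^2A=0$. Thus, relative to $\C u\oplus\C v\oplus E$,
\begin{equation}\label{eq:block}
A=\begin{pmatrix}S&M^\dg\\ M&C\end{pmatrix},\qquad
S=\begin{pmatrix}s&z\\ \bar z&-s\end{pmatrix},\qquad
M=(b,c),\quad b,c\in E .
\end{equation}
Let $\cC$ be the space of all blocks $C$ of elements of $W$. Let $W^e$ be the
subspace of $W$ defined by $s=0$ and $C=0$. It is the intersection of $W$
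with the tangent space of $\cO$ at $e$. The following lemma converts the
distributional hypothesis into linear algebra.

\begin{lem}\label{lem:ranktwo}
There is $e\in W\cap\cO$ with $\dim W^e\ge2m$ such that, if $\dim W^e=2m$,
then
\begin{equation}\label{eq:Q}
Q:=bb^\dg-cc^\dg\in\cC\qquad\mbox{for every element of }W^e .
\end{equation}
\end{lem}

\begin{proof}
The compact analytic manifold $\cO$ has dimension $4m+2$. The set
$\cO\cap W_1$ is a copy of the manifold of oriented planes in $\R^N$, of
dimension $2m$. Let $\Psi$ be the restriction of $P_V$ to $\cO$. By Lemma
\ref{lem:dual}(b), the invariant measure of $\{|\Psi|<\varepsilon\}$ equals
that of $\{H\in\cO:|P_{V_1}H|<\varepsilon\}$. The latter set contains the
$\varepsilon$-neighborhood of $\cO\cap W_1$. So for small $\varepsilon$ the
measure is at least a positive constant times $\varepsilon^{2m+2}$.

At a zero $e$ of $\Psi$, the differential has kernel $W^e$ and rank
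$l=4m+2-\dim W^e$. Choose analytic coordinates $(y,y')$ in a small box around
$e$, where $y\in\R^l$ is the projection of $\Psi$ onto the range of that
differential. In the box, $|\Psi|<\varepsilon$ implies $|y|<\varepsilon$ and
$|\Psi(0,y')|\le{\rm const}\cdot\varepsilon$. So this part of
$\{|\Psi|<\varepsilon\}$ has measure $O(\varepsilon^l)$. Its measure is
$o(\varepsilon^l)$ unless $\Psi(0,\cdot)\equiv0$, because a nonzero analytic
function vanishes only on a null set.

By compactness there is therefore a zero $e$ at which either $l<2m+2$, or
$l=2m+2$ and $\Psi(0,\cdot)\equiv0$. In the first case $\dim W^e>2m$. In the
second, $\dim W^e=2m$, and every element of $W^e$ is the velocity at $\tau=0$
of a smooth curve in $W\cap\cO$ through $e$. The matrices on this curve have
rank two, so their blocks satisfy
\[
C(\tau)=M(\tau)S(\tau)^{-1}M(\tau)^\dg=\tau^2(bb^\dg-cc^\dg)+O(\tau^3).
\]
Since $C(\tau)\in\cC$, we obtain \eqref{eq:Q}.
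\end{proof}

\begin{lem}\label{lem:structure}
After a unitary conjugation, $W$ is contained in one of the following spaces:

\noindent{\rm (A)} $W_1$;

\noindent{\rm (B)} $\cA(J)$ if $N$ is even, or $\cA(J)\oplus0$ if $N$ is odd,
where $J$ is a quaternionic structure on $\C^{2\lfloor N/2\rfloor}$;

\noindent{\rm (C)} $\R\Gamma\oplus\cA(\Gamma)$, where $\Gamma\in\HN$ and
$\Gamma^2=I$.
\end{lem}

\begin{proof}
Fix $e$ as in Lemma \ref{lem:ranktwo}. Let $\Sigma=\{S:S\oplus0\in W\}$. It
contains $\diag(1,-1)$, so $\sigma=\dim\Sigma$ is $1$, $2$ or $3$. Let $\cM$
be the space of blocks $M$ of those elements of $W$ which have $C=0$. Counting
dimensions,
\begin{equation}\label{eq:dim}
\dim\cM=\dim W^e+1-\sigma,\qquad
\dim\cC=\frac{m(m-1)}2-(\dim W^e-2m).
\end{equation}

\noindent{\it Basic identities.}
For large real $|\zeta|$ put $R=(\zeta-C)^{-1}=\sum_{j\ge0}C^j\zeta^{-j-1}$.
Then
\[
\det(\zeta-A)=\det(\zeta-C)F(\zeta),\qquad F(\zeta)=\det(\zeta-S-M^\dg RM).
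\]
By (S), the left side has the parity of $N$ as a function of $\zeta$. Replace
$S$ by $S+\tau S'$ with $0\neq S'\in\Sigma$. The coefficient of $\tau^2$ shows
that $C$ has symmetric spectrum. Hence $F$ is even. The coefficient of $\tau$
in $F$ is $-\Tr S'(S+M^\dg RM)$, and its evenness gives
\begin{equation}\label{eq:I1}
\Tr(S'M^\dg C^{2j}M)=0,\qquad S'\in\Sigma,\quad j\ge0 .
\end{equation}
From $\Tr A^3=\Tr S^3=\Tr C^3=0$ we get
\begin{equation}\label{eq:I2}
\Tr(SM^\dg M)+\Tr(M^\dg CM)=0 .
\end{equation}
Both identities hold for the blocks of any $A\in W$. Add to $A$ a large
multiple of an element with $C=0$. The leading term shows that \eqref{eq:I1}
also holds for arbitrary $M\in\cM$ and $C\in\cC$.

By \eqref{eq:I1}, $|b|=|c|$ on $W$. So $b$ determines $c$, and
\[
\cM=\{(b,\Phi b):b\in D\}
\]
for a real subspace $D\subset E$ and a real-linear isometry $\Phi:D\to E$. If
$D=E$, then $c=\Phi b$ on all of $W$, and $(b,C)$ ranges over all of
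$E\times\cC$.

A real-linear map of $E$ is written as $L+K$, with $L$ complex-linear and $K$
antilinear. In polynomial identities on $E$ we treat $b$ and $\bar b$ as
independent variables. We also use four elementary facts.

\begin{itemize}
\item[(F1)] A Hermitian form vanishing on a real hyperplane is zero.
Otherwise it would be definite on some complex line, and this line meets the
hyperplane nontrivially.

\item[(F2)] In dimension at least two, if $(L+K)b\in\C b$ for all $b$, then
$L$ is scalar and $K=0$. Indeed, $b\wedge Lb=0$ and $b\wedge Kb'=0$ for all
$b,b'$.

\item[(F3)] Suppose that any two members of a family of pairs $(b,c)$ satisfy
$c^\dg c'=b'^\dg b$ and $b^\dg c'=-b'^\dg c$. Then $Jb=c$, $Jc=-b$ defines a
quaternionic structure on the complex span of all these vectors, because this
assignment conjugates their Gram matrix.

\item[(F4)] Let $J$ be a quaternionic structure on $E$, and extend it by
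$Ju=-v$, $Jv=u$. A matrix \eqref{eq:block} with $c=Jb$ and $CJ=-JC$
anticommutes with the extension, by direct computation.
\end{itemize}

\noindent{\bf Case $\sigma=3$.}
By \eqref{eq:I1}, $M^\dg M$ and $M^\dg C^2M$ are scalar. In particular
$b^\dg c=0$. By \eqref{eq:I2}, $\Tr M^\dg CM=0$ on $W$, and hence for all
$M\in\cM$, $C\in\cC$. By \eqref{eq:dim}, $D$ has real codimension at most $2$
in $E$. We first show that $\Phi$ is the restriction of a quaternionic
structure $J$ on a complex subspace $E'$ of $E$.

Suppose that the codimension is at most $1$. If $D=\ker\ell$ is a hyperplane,
extend $\Phi$ real-linearly to $E$. Then $b^\dg\Phi b=\ell(b)\ell'(b)$ with
$\ell'$ real-linear and complex-valued. The left side has no purely
holomorphic part, so $\ell'(b)=b^\dg w$ for some $w$. Replace $\Phi b$ by
$\Phi b-\ell(b)w$. Thus for either codimension we may assume that
$b^\dg\Phi b=0$ on $E$. Then $\Phi$ is antilinear and
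$b^\dg\Phi b'=-b'^\dg\Phi b$, so $|\Phi b|^2=-b^\dg\Phi^2b$. By (F1) this
equals $|b|^2$ on $E$. Hence $J=\Phi$ is a quaternionic structure on $E'=E$.

Suppose that the codimension is $2$. Then \eqref{eq:Q} holds, and
$Q^2=|b|^2MM^\dg$. So $(M^\dg M')^\dg(M^\dg M')$ is scalar for all
$M,M'\in\cM$. By polarization the Hermitian part of $M^\dg M'$ is scalar.
Write $M^\dg M'=\alpha+i\Omega$, with $\alpha\in\C$ and $\Omega$ Hermitian and
traceless. Then
\[
(M^\dg M')^\dg(M^\dg M')=|\alpha|^2+\Omega^2+2(\im\alpha)\Omega ,
\]
and $\Omega^2$ is scalar. Hence one of the bilinear maps $\im\alpha$ and
$\Omega$ vanishes identically. If $\im\alpha\equiv0$, then (F3) gives $J$.

Otherwise $\cM\ne0$ and $\Omega\equiv0$, that is, $b^\dg c'=0$ and
$b^\dg b'=c^\dg c'$. The vectors $b$ and the vectors $c$ then span orthogonal
complex subspaces of equal dimension. This gives $0<2m-2\le m$, so $m=2$. In a
suitable orthonormal basis of $E$ we have $\cM=\C I_2$, and
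$\cC=\R\diag(1,-1)$ by \eqref{eq:Q} and \eqref{eq:dim}. The block $M_0$ of any
element of $W$ is scalar, because $\bar wM_0+wM_0^\dg$ is scalar for all
$w\in\C$. So $W$ consists of all matrices \eqref{eq:block} with $M=wI_2$ and
$C\in\cC$. For these,
\[
\det A=\det S\det C-|w|^2\Tr SC+|w|^4 ,
\]
whence $\E\det G_W=\frac32\cdot\frac12+\frac12=\frac54$. On the other hand,
$\det G_{W_1}$ is the square of a Pfaffian with three orthogonal terms of
variance $\frac14$. Thus $\E\det G_{W_1}=\frac34$, contradicting Lemma
\ref{lem:dual}.

We now have $J$ and $E'\supset D$, and $\dim_\C E'\ge m-1$. Let $C'$ be the
compression of $C\in\cC$ to $E'$. The Hermitian operator $C'+J^{-1}C'J$
commutes with $J$, and its form vanishes on $D$. Each of its eigenspaces has
real dimension at least $4$, and so meets $D$ nontrivially. Hence
$C'J=-JC'$.

Next let $(b_0,c_0)$ be the projection to $E'$ of the block $M_0$ of any
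element of $W$, and put $r=c_0-Jb_0$. Since $M_0^\dg M+M^\dg M_0$ is scalar
for $M\in\cM$, we have $b^\dg r=0$ and $\re b^\dg Jr=0$ for $b\in D$. So $D$
is real-orthogonal to $r$, $ir$ and $Jr$. Its codimension is at most $2$, and
therefore $r=0$. If $E'=E$, then (F4) gives (B).

If $E=E'\oplus\C w$ with a unit vector $w\perp E'$, then $D=E'$. The matrices
$M_0^\dg ww^\dg M_0$ and $M^\dg Cww^\dg CM=M^\dg C^2M-M^\dg C'^2M$, for
$M\in\cM$, are differences of scalar matrices and have rank at most one. So
they vanish. Hence $w^\dg M_0=0$ and $Cw\perp E'$. Also
$w^\dg Cw=\Tr C-\Tr C'=0$. Every element of $W$ therefore annihilates $w$, and
(F4) applied to $E'$ gives (B).

\vskip 2mm
\noindent{\bf Case $\sigma=2$.}
Change the phase of $v$ so that $\Sigma=\{S:\re z=0\}$. Put
$u_\pm=(u\pm v)/\sqrt2$, $p=(b+c)/\sqrt2$, $q=(b-c)/\sqrt2$ and $a=\re z$. In
the basis $u_+,u_-$, the matrix $S$ has diagonal $(a,-a)$, the space $\Sigma$
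consists of the matrices with zero diagonal, and $M=(p,q)$. The identities
\eqref{eq:I1} and \eqref{eq:I2} become
\begin{equation}\label{eq:pq}
p^\dg C^{2j}q=0,\qquad a(|p|^2-|q|^2)+p^\dg Cp+q^\dg Cq=0 .
\end{equation}
Polarization gives $p^\dg q'=-p'^\dg q$. By \eqref{eq:dim}, $\dim\cM$ is
$2m-1$ or $2m$.

\vskip 1mm
(a) {\it Suppose that $p^\dg q'=0$ for all $M,M'\in\cM$.}
The complex spans $E_+$ of the $p$'s and $E_-$ of the $q$'s are orthogonal. By
dimension, $E=E_+\oplus E_-$, and $\cM$ contains a real hyperplane of
$E_+\times E_-$. Let $(p_0,q_0)$ be the block of any element of $W$. The
real-linear map $(p,q)\mapsto p_0^\dg q+p^\dg q_0$ from $E_+\times E_-$ to
$\C$ is either zero or onto, and it vanishes on $\cM$. So it is zero, which
means $p_0\in E_+$ and $q_0\in E_-$.

By (F1), $|p|^2-|q|^2\not\equiv0$ on $\cM$. Thus \eqref{eq:pq} gives $a=0$ on
all elements with $C=0$. Adding large multiples of these to any $A\in W$, we
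get $p^\dg(C+a)p+q^\dg(C-a)q=0$ on $\cM$, where $a$ and $C$ belong to $A$. By
(F1), the compression of $C$ to $E_\pm$ is $\mp a$. This is (C), with
$\Gamma=1$ on $\C u_+\oplus E_-$ and $\Gamma=-1$ on $\C u_-\oplus E_+$.

\vskip 1mm
(b) {\it Suppose that $p^\dg q'\not\equiv0$ and $\dim\cM=2m-1$.}
Then $Q=pq^\dg+qp^\dg\in\cC$ and $Q^2=|q|^2pp^\dg+|p|^2qq^\dg$. Therefore
\[
0=p'^\dg Q^2q'=(p^\dg q')\big(|q|^2p'^\dg p-|p|^2q^\dg q'\big),
\qquad M,M'\in\cM .
\]
The second factor must vanish identically. Exchanging $M$ and $M'$ and
conjugating gives also $|q'|^2p'^\dg p=|p'|^2q^\dg q'$. It follows that
$|q|=\kappa|p|$ for a constant $\kappa>0$, and that
$q^\dg q'=\kappa^2p'^\dg p$. So $p$ ranges over a real hyperplane
$\{\re\ell=0\}$ of $E$, with $\ell$ complex-linear. By (F3), $q=\kappa Jp$ for
a quaternionic structure $J$ on $E$.

The matrices $Q$ lie in $\cA(J)$. Let $B\in\cA(J)$ be orthogonal to all of
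them. The complex bilinear form $(Jp)^\dg Bp'$ is symmetric, so
$f(p)=(Jp)^\dg Bp$ determines $B$. Since $\re f$ vanishes on the hyperplane,
$\re f=\re\ell\cdot\re\ell'$ with $\ell'$ complex-linear. The mixed terms give
$\ell\bar\ell'+\bar\ell\ell'=0$, so $f\in i\R\,\ell^2$. Thus the $Q$'s span a
subspace of codimension at most one in $\cA(J)$, and
$\dim\cC\ge m(m+1)/2-1$. As $m\ge2$, this contradicts \eqref{eq:dim}.

\vskip 1mm
(c) {\it Suppose that $p^\dg q'\not\equiv0$ and $\dim\cM=2m$.}
Now $\Phi=L+K$ is orthogonal on $E$, and $\im b^\dg\Phi b=0$. So $L$ is
Hermitian and $b^\dg Kb=0$. Hence $\Phi^*=L-K$, $LK=KL$ and $L^2-K^2=1$. Put
$E_\pm=\ker(L\mp1)=\ker(\Phi\mp1)$. Then $\ker K=E_+\oplus E_-$; let $E_0$ be
its orthogonal complement. The vector $p=(1+\Phi)b/\sqrt2$ ranges over
$E_+\oplus E_0$, and $q$ ranges over $E_-\oplus E_0$. By assumption
$E_0\neq0$. Since $Kb\perp b$, we have $\dim_\C E_0\ge2$.

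If $L=0$, then $K$ is a quaternionic structure and $|p|=|q|$. In this case
\eqref{eq:pq} gives $CK=-KC$, and (F4) gives (B).

Let $L\neq0$. On $W$ we have $a=\ell(b)+\mu(C)$ with real-linear $\ell,\mu$.
Since $F$ and $p^\dg Rq$ are even in $\zeta$, so is
$(\zeta-a-p^\dg Rp)(\zeta+a-q^\dg Rq)$. Take its part of degree four in $b$
and the coefficient of $\zeta^{-3}$. Take also the part of degree two in $b$
of the second identity in \eqref{eq:pq}. We obtain
\[
|q|^2p^\dg Cp+|p|^2q^\dg Cq=0,\qquad
p^\dg Cp+q^\dg Cq=-\mu(C)(|p|^2-|q|^2).
\]
As $|p|^2-|q|^2=2b^\dg Lb\not\equiv0$, these give $p^\dg Cp=-\mu(C)|p|^2$ and
$q^\dg Cq=\mu(C)|q|^2$. So the compression of $C$ to $E_\pm\oplus E_0$ is
$\mp\mu(C)$. Hence $\mu=0$, and $C$ only connects $E_+$ with $E_-$. By
\eqref{eq:dim},
\[
m(m-1)/2-1=\dim\cC\le(m-2)^2/2 ,
\]
which forces $m=2$, $E=E_0$ and $\cC=0$. If $b$ is an eigenvector of $L$, then
$Kb$ is an orthogonal one with the same eigenvalue. So $L$ is a nonzero scalar,
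and $|p|\ne|q|$ unless both vanish. But $\det A=|p|^2|q|^2$ and
$|A|^2\ge2(|p|^2+|q|^2)$. Thus the spectrum $(-1,-1,1,1)$ does not occur in
$W$, contrary to (S).

\vskip 2mm
\noindent{\bf Case $\sigma=1$.}
Here $D=E$, $\dim W^e=2m$ and $\dim\cC=m(m-1)/2$. Moreover
$Q(b)=bb^\dg-(\Phi b)(\Phi b)^\dg\in\cC$ for all $b\in E$. On $W$ we have
$z=\ell(b)+\mu(C)$, with $\ell,\mu$ real-linear and complex-valued. Put
$g(b)=b^\dg\Phi b$. Then \eqref{eq:I2} splits into
\begin{equation}\label{eq:g}
\re\big(\overline{\ell(b)}\,g(b)\big)=0,\qquad
b^\dg Cb+(\Phi b)^\dg C\,\Phi b+2\re\big(\overline{\mu(C)}\,g(b)\big)=0 .
\end{equation}
Write $\Phi=L+K$.

\vskip 1mm
(a) {\it Suppose that $K=0$.}
Diagonalize the unitary operator $\Phi$, with eigenvalues $t_j$. For $i\neq j$,
\eqref{eq:g} gives $(1+\bar t_it_j)C_{ij}=0$, while
$Q(b)_{ij}=(1-t_i\bar t_j)b_i\bar b_j$. Hence $t_i=\pm t_j$. After a change of
the phase of $v$, $\Phi$ is a Hermitian involution. Then \eqref{eq:g} gives
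$\re\ell=0$ and $C+\Phi C\Phi=-2(\re z)\Phi$. Let $\Gamma$ exchange $u$ and $v$
and equal $-\Phi$ on $E$. Then $A+\Gamma A\Gamma=2(\re z)\Gamma$ for all
$A\in W$, which is (C).

\vskip 1mm
(b) {\it Suppose that $K\ne0$.}
We claim that $\Phi$ is antiunitary and $\Phi^2=1$. For $m=1$ this is clear.
For $m=2$ the space $\cC$ is a line, which we may take to be diagonal. Then
$b_1\bar b_2=c_1\bar c_2$ with $c=\Phi b$. By unique factorization and
$|c|=|b|$, either $c=\gamma b$ or $c=\gamma(\bar b_2,\bar b_1)$, with a
constant $|\gamma|=1$. The second alternative must hold, and it gives the
claim.

Let $m\ge3$. By \eqref{eq:I1}, the orthogonal map $\Phi$ commutes with $C^2$
for all $C\in\cC$. By (F2), $\Pi(b)=\C b+\C\Phi b$ is a plane for generic $b$.
Then $Q(b)^2$ is a positive multiple of the projection onto $\Pi(b)$. So
$\Pi(b)$ is invariant under $\Phi$. Being a complex subspace, it is also
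invariant under $L$ and $K$. Thus $b\wedge Lb\wedge Kb=0$ and
$b\wedge K^2b\wedge Kb=0$. Separating $b$ from $\bar b$ gives
\begin{equation}\label{eq:wedge}
b\wedge Lb\wedge Kb'=0,\qquad b\wedge K^2b\wedge Kb'=0,\qquad b,b'\in E .
\end{equation}

Suppose that $L$ is not scalar, and let $w$ be a unit vector in the range of
$K$. By \eqref{eq:wedge}, $\Pi(b)=\C b+\C Lb=\C b+\C w$ for generic $b$. By
continuity $\Phi$ preserves every complex plane containing $w$. Hence it
preserves $\C w$, $w^\perp$, and every complex line in $w^\perp$. By (F2) and
$K\neq0$,
\[
\Phi(y+\xi w)=\alpha y+\beta\bar\xi w,\qquad y\perp w,\quad \xi\in\C,
\]
with $|\alpha|=|\beta|=1$. Then $Q(y+\xi w)$ is the sum of
$(\bar\xi-\alpha\bar\beta\xi)yw^\dg$ and its adjoint. So $\cC$ contains a
matrix $C=y_0w^\dg+wy_0^\dg$ with $0\ne y_0\perp w$. For this $C$, the part of
the second identity in \eqref{eq:g} that is bilinear in $(y,\xi)$ is
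$2\re\{y^\dg y_0(\xi+\bar\alpha\beta\bar\xi)\}$. This is not identically zero,
a contradiction.

Therefore $L=\alpha$ is scalar. Since $\Phi$ is an isometry, $K=\beta J$ with
$\beta>0$ and $J$ antiunitary, and $\bar\alpha\,b^\dg Jb\equiv0$. By
\eqref{eq:wedge}, $J^2$ is scalar. It commutes with $J$, so $J^2=\pm1$. If
$J^2=-1$, then
\[
Q(b)=\beta^2\big(bb^\dg-(Jb)(Jb)^\dg\big)
-\beta\big(\alpha\,b(Jb)^\dg+\bar\alpha\,(Jb)b^\dg\big)\in\cA(J).
\]
These matrices span a nonzero subspace invariant under the symplectic group of
$J$. This group acts irreducibly on $\cA(J)$, so $\dim\cC\ge m(m+1)/2$, which is
false. Hence $J^2=1$. Then $b^\dg Jb\not\equiv0$, so $\alpha=0$, and the claim
follows.

In a suitable orthonormal basis we now have $\Phi b=\bar b$. The $Q(b)$ span
the purely imaginary Hermitian matrices on $E$, and by dimension these are all
of $\cC$. Since $g(b)=\sum_j\bar b_j^2$, separation of bidegrees in
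\eqref{eq:g} gives $\ell=0$ and $\mu=0$. So $z=0$ on $W$. Extend $\Phi$
antilinearly by $\Phi u=-v$, $\Phi v=-u$. This antiunitary involution
anticommutes with all of $W$, which is (A).
\end{proof}

\noindent{\it End of the proof of Theorem \ref{thm:static}.}
In case (A), and in case (B) with $N$ odd, the containing space has dimension
$d$. So $W$ is conjugate to $W_1$ or to $W_2$.

In case (C), let $n_+\ge n_-$ be the dimensions of the two eigenspaces of
$\Gamma$. If $n_+>n_-$, tracelessness gives $W\subset\cA(\Gamma)$. The
elements of $\cA(\Gamma)$ have rank at most $2n_-$, so (S) forces
$n_+=n_-+1$. If $N=3$, then $W$ is a real hyperplane of
$\cA(\Gamma)\cong\C^2$. The group ${\bf U}(2)$ is transitive on these
hyperplanes, so $W$ is conjugate to $W_3$.

It remains to exclude $W\subset\cZ$, for $n\ge2$, in three situations:
\begin{itemize}
\item[(I)] $N=2n$, $\cZ=\cA(J)$;
\item[(II)] $N=2n+1$, $\cZ=\cA(\Gamma)$, $(n_+,n_-)=(n+1,n)$;
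\item[(III)] $N=2n$, $\cZ=\R\Gamma\oplus\cA(\Gamma)$, $n_+=n_-=n$.
\end{itemize}
Put $\varphi(A)=(\Tr A^2)^2-2\Tr A^4$. If $A$ has symmetric spectrum with
nonzero eigenvalues $\pm s_j$, then $\varphi(A)=8\sum_{i<j}s_i^2s_j^2\ge0$. For
a subspace $Z$ with Laplacian $\Delta_Z$, let
$\mm(Z)=\E\varphi(G_Z)=\Delta_Z^2\varphi/8$. If $W'$ is the orthogonal
complement of $W$ in $\cZ$, then
\begin{equation}\label{eq:diff}
\mm(W)-\mm(W')=\tfrac18(\Delta_W-\Delta_{W'})\Delta_\cZ\varphi .
\end{equation}
For an orthonormal basis $(A_j)$ of $Z$, Wick's formula gives
\[
\E\Tr G_Z^4=2\Tr\Big(\sum_jA_j^2\Big)^2+\sum_{i,j}\Tr(A_iA_jA_iA_j).
\]
The two terms are $d(N-1)$ and $d/2$ for $Z=W_1$. They are $2n_+n_-N$ and $0$
for $Z=\cA(\Gamma)$, which has dimension $2n_+n_-$. Together with Lemma
\ref{lem:dual}, this yields
\begin{equation}\label{eq:mW}
\mm(W)=\mm(W_1)=\tfrac12d(N-2)(N-3)
\end{equation}
and $\mm(\cA(\Gamma))=4n_+n_-(n_+-1)(n_--1)$. On each of $\cA(J)$ and
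$\cA(\Gamma)$, the Laplacian of $\varphi$ is a quadratic form invariant under
an irreducible group of conjugations. So it is a multiple of $|A|^2$. In
particular,
\begin{equation}\label{eq:lapl}
\Delta_{\cA(\Gamma)}\varphi=8(n_+-1)(n_--1)|A|^2\qquad\mbox{on }\cA(\Gamma).
\end{equation}

(I) The nonzero eigenvalues of $G_\cZ$ have the same law as those of $G_{W_1}$
in size $N+1$. So $\mm(\cZ)/\dim\cZ=(N-1)(N-2)/2$. Since $\dim W'=N$,
\eqref{eq:diff} and \eqref{eq:mW} give
\[
\mm(W)-\mm(W')=\tfrac12(d-N)(N-1)(N-2)=\mm(W).
\]
Hence $\mm(W')=0$, and every nonzero element of $W'$ has rank two. Its range is
a $J$-invariant plane. Two distinct such planes meet only in $0$, and the sum
of two Hermitian matrices with these ranges has rank four. So all nonzero
elements of $W'$ have the same range. They are traceless, and therefore
$N=\dim W'\le3$, a contradiction.

(II) Here $\dim W-\dim W'=2n^2$. By \eqref{eq:diff} and \eqref{eq:lapl},
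$\mm(W)\ge4n^3(n-1)$. But \eqref{eq:mW} gives $\mm(W)=n(n-1)(4n^2-1)$, which is
smaller.

(III) Write $A=\tau\Gamma/\sqrt N+B$ with $B\in\cA(\Gamma)$, and put
$\kappa=1-1/n$. Then $A^2=\tau^2/N+B^2$, so by \eqref{eq:lapl}
\begin{align*}
\varphi(A)&=\varphi(B)+\kappa(2\tau^2|A|^2-\tau^4),\\
\Delta_\cZ\varphi&=4\kappa\{(2n^2-2n+1)|A|^2+2(n+1)\tau^2\}.
\end{align*}
Let $\theta=|P_{W'}\Gamma|^2/N\in[0,1]$. We have $\dim W'=n+1$ and
$\dim W-\dim W'=2n^2-2n-1$. Thus \eqref{eq:diff} reads
\[
\mm(W)-\mm(W')=\kappa\{4n^2(n-1)^2-1+2(n+1)(1-2\theta)\}.
\]
By \eqref{eq:mW}, $\mm(W)=\kappa\{4n^2(n-1)^2-n^2\}$. Therefore
\[
\mm(W')=\kappa(n+1)(4\theta-n-1)\le\kappa(n+1)(4\theta-3).
\]
On the other hand $\varphi(B)\ge0$, so
\[
\mm(W')\ge\kappa\{2\theta(n+3)-3\theta^2\}\ge\kappa(2n+3)\theta .
\]
The two bounds are incompatible for $0\le\theta\le1$. This proves Theorem
\ref{thm:static}. \qed

\subsection{Proof of Corollary \ref{cor:MP}}

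If $W$ is conjugate to some $W_k$, then $W^\perp$ is admissible and Lemma
\ref{lem:MP} applies. Conversely, suppose that \eqref{eq:MP} holds for all
$\x\in\RV$. By scaling and continuity, the characteristic functions
\eqref{eq:Fourier} for the subspaces $W$ and $W_1$ agree on $\HN$. By Lemma
\ref{lem:dual}, $W^\perp$ is admissible. Theorem \ref{thm:static} then shows
that $W$ is conjugate to one of the $W_k$. \qed

\end{document}
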